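\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Cubic graphs with circumference below\\ the Bondy--Simonovits bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an infinite class of $3$-connected cubic graphs with circumference $O(n^{17/18})$, where $n$ is the order, and an infinite class of planar ones with circumference $O(n^{0.985})$. Hence neither the exponent $\log_9 8$ of Bondy and Simonovits (1980) nor the planar exponent $\log_{23}22$ of Gr\"unbaum and Walther (1973) is optimal.

We also prove a dichotomy related to Bondy's conjecture on linear circumference. Either every cyclically $4$-edge-connected cubic graph has a cycle of length $\Omega(n/\log n)$, or infinitely many of them have circumference $O(n^\alpha)$ for a fixed $\alpha<1$.
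\end{abstract}

\medskip

{\bf Classification:} 05C38, 05C40

\section{Introduction}

How long a cycle must a well-connected cubic graph contain? We write $c(G)$ for the {\it circumference\/} of a graph $G$, the maximum length of its cycles. The {\it shortness exponent\/} of an infinite class of graphs is the limit inferior of $\log c(G)/\log|V(G)|$ over the class.

For $3$-connected cubic graphs this exponent lies strictly between $0$ and $1$, and its value is unknown. The lower bound has been raised several times. The upper bound comes from substituting the Petersen graph into itself, and to our knowledge it has not changed since 1980. Its planar counterpart is older still.

Section~\ref{three} improves both upper bounds. A piece of a graph attached by three edges can be crossed in three ways, and the classical constructions use the same estimate for all three. We build pieces in which the longest crossings have different lengths, and arrange them so that a cycle is often forced into a short one. The exponents drop by about $0.002$ and $0.001$, so our graphs have polynomially shorter longest cycles than the classical examples. The method is stated in Lemma~\ref{scheme}, and both applications can be checked by hand.

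Section~\ref{four} concerns cyclically $4$-edge-connected cubic graphs, for which Bondy conjectured linear circumference. We do not settle this conjecture. We show that, up to a logarithmic factor, it is equivalent to a statement that makes no reference to length. It follows that any lower bound of the form $n^{1-o(1)}$ would improve itself to $\Omega(n/\log n)$.

\section{Circumference of 3-connected cubic graphs}
\label{three}

Bondy and Simonovits \cite{bs} constructed $3$-connected cubic graphs of order $n$ with circumference $O(n^{\log_9 8})$. Jackson \cite{jackson} proved the first polynomial lower bound, with exponent $0.694$. It was raised to $0.753$ in \cite{bjmy} and to $0.8$ by Liu, Yu and Zhang \cite{lyz}. For planar graphs, Gr\"unbaum and Walther \cite{gw} obtained the upper bound $\log_{23}22$. Table~\ref{tab} compares these values with ours.

\begin{table}[!h]
\begin{center}
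\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
class & lower bound & previous upper bound & new upper bound\\\hline
all & $0.8$ & $\log_9 8=0.9463\dots$ & $17/18=0.9444\dots$\\\hline
planar & $0.8$ & $\log_{23}22=0.9858\dots$ & $0.985$\\\hline
\end{tabular}
\end{center}
\caption{Shortness exponents of $3$-connected cubic graphs.}
\label{tab}
\end{table}

A {\it $3$-pole\/} arises from a $3$-connected cubic graph by deleting a vertex and retaining its three edges as dangling edges. It is {\it planar\/} if that graph is planar. We also admit the {\it trivial\/} $3$-pole, a single vertex with three dangling edges. A {\it passage\/} of a $3$-pole is a path that begins with one dangling edge and ends with another. Substituting a $3$-pole for a vertex of a cubic graph preserves $3$-connectivity. If the $3$-pole is planar, it also preserves planarity, however the three edges are matched.

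A {\it scheme\/} consists of finitely many {\it types}. Each type $X$ comes with two positive numbers $a_X$, $b_X$ and a nontrivial $3$-pole, its {\it pattern}, in which one dangling edge is {\it special}. Some vertices of the pattern are {\it marked}. A marked vertex $v$ has a type $X_v$, a {\it multiplier\/} $\lambda_v\in(0,1)$, and its own {\it special edge}, which is one of the three edges at $v$.

The {\it weight\/} of a passage of the pattern is the sum of the contributions of the marked vertices on it. The vertex $v$ contributes $\lambda_v a_{X_v}$ if the passage avoids the special edge of $v$, and $\lambda_v b_{X_v}$ if it uses that edge. The scheme is {\it valid\/} if, in the pattern of each type $X$, the passages avoiding the special dangling edge have weight at most $a_X$ and those using it have weight at most $b_X$.

Repeated substitution goes back to \cite{gw,bs}. Those constructions correspond to a single type with $a_X=b_X$ and equal multipliers. The following lemma turns any valid scheme into a class of graphs.

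\begin{lemma}
\label{scheme}
Consider a valid scheme and a number $\gamma>1$. Suppose that there are positive numbers $s_X$ such that
\begin{equation}
\label{size}
\sum_v \lambda_v^{\gamma}\,s_{X_v}>s_X
\end{equation}
for each type $X$, where $v$ runs over the marked vertices of its pattern. Then there is an infinite class of $3$-connected cubic graphs with circumference $O(n^{1/\gamma})$. If all the patterns are planar, so are the graphs.
\end{lemma}

\begin{proof}
We may assume that $s_X\le1$ for all $X$. Choose $\theta\in(0,1)$ such that (\ref{size}) remains true with $\theta\lambda_v$ in place of $\lambda_v$. Let $\m$ be the least and $M$ the greatest of the numbers $a_X,b_X$. Let $\lambda$ be the least multiplier and $k$ the greatest order of a pattern. Fix $t_0$ such that $\theta\lambda mt_0\ge1$ and $(1-\theta)mt_0\ge k$.

For each type $X$ and each real $t\ge\theta\lambda t_0$ we define a $3$-pole $X(t)$ with a special dangling edge. If $t<t_0$, it is the trivial $3$-pole. Otherwise we take the pattern of $X$ and substitute $X_v(\theta\lambda_vt)$ for each marked vertex $v$, so that its special dangling edge becomes the special edge of $v$. The recursion terminates since $\theta\lambda_v<\theta<1$. We prove two properties by induction on its depth.
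\begin{itemize}
\item[(a)] A passage of $X(t)$ has at most $a_Xt$ vertices if it avoids the special dangling edge, and at most $b_Xt$ vertices if it uses it.
\item[(b)] The order of $X(t)$ is at least $s_X(t/t_0)^\gamma$.
\end{itemize}
Both are clear for $t<t_0$. Let $t\ge t_0$. Each substituted $3$-pole is attached by only three edges, so a passage of $X(t)$ either misses it or meets it in a single passage. Contracting the substituted $3$-poles gives a passage of the pattern, say of weight $w$. By induction, the original passage has at most $\theta tw+k\le\theta tw+(1-\theta)mt$ vertices, and (a) follows from validity. Property (b) follows from the choice of $\theta$.

Fix a type $X$. For $t\ge t_0$, attach the three dangling edges of $X(t)$ to a new vertex. The resulting graph is cubic and $3$-connected, and it is planar if the patterns are. A cycle through the new vertex has length at most $Mt+1$. For any other cycle, take the innermost $3$-pole of the recursion that contains it. This $3$-pole is composed of at most $k$ smaller ones, counting unmarked vertices as trivial $3$-poles, and the cycle meets each of them in at most one passage. Hence the circumference is at most $kMt$, while by (b) the order is $\Omega(t^\gamma)$.
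\end{proof}

Let $K$ be the $3$-pole obtained from the Petersen graph. It consists of a hexagon $v_0v_1\dots v_5$ and three vertices $u_0,u_1,u_2$, where $u_i$ is adjacent to $v_i$ and $v_{i+3}$ and carries a dangling edge $e_i$. We take $e_2$ to be special. We call $v_0,v_1,v_3,v_4$ the {\it inner vertices} and the edges $v_0v_1$, $v_3v_4$ the {\it links}. Thus each inner vertex is incident with exactly one link. The maps $v_i\mapsto v_{i+3}$ and $v_i\mapsto v_{1-i}$, with indices modulo $6$, extend to automorphisms of $K$ that fix $e_2$ and permute the links. The first fixes $u_0$ and $u_1$, and the second interchanges them.

\begin{lemma}
\label{petersen}
Let $W$ be a passage of $K$.
\begin{itemize}
\item[\rm(i)] If $W$ uses $e_2$ and contains all the inner vertices, then it uses both links.
\item[\rm(ii)] If $W$ uses $e_2$ and contains $u_0,u_1,v_2,v_5$, then it misses an inner vertex and uses no link.
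\item[\rm(iii)] If $W$ avoids $e_2$ and contains at least three inner vertices, then it uses a link. If it contains all four, then it also misses $u_2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii) we may assume that $W$ uses $e_1$ and $e_2$.

(i) Suppose that $W$ avoids a link, say $v_0v_1$. Then it uses $v_5v_0u_0$ and $v_2v_1u_1$. It therefore uses $u_0v_3$ and avoids $u_1v_4$, so it uses $v_3v_4v_5$. But now $W$ contains the cycle $v_0u_0v_3v_4v_5$, a contradiction.

(ii) The passage uses $v_0u_0v_3$. As the Petersen graph is not Hamiltonian, $W$ misses a vertex, which must be $v_1$ or $v_4$. By symmetry let it be $v_1$. Then $W$ uses $v_2v_3$ as well as $u_0v_3$, and so it avoids both links.

(iii) Since $W$ uses $e_0$ and $e_1$, it uses just one of $u_0v_0,u_0v_3$ and just one of $u_1v_1,u_1v_4$. Among any three inner vertices of $W$ there is thus one at which $W$ uses both edges of the hexagon, and one of these is a link. If $W$ contains all four inner vertices, we may assume by symmetry that it uses both edges of the hexagon at $v_0$ and $v_1$, or at $v_0$ and $v_4$. Suppose that it also uses $v_2u_2v_5$. In the first case $W$ contains the cycle $v_5v_0v_1v_2u_2$, and in the second it uses three edges at $v_5$. Both are impossible.
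\end{proof}

\begin{theorem}
\label{main}
There is an infinite class of $3$-connected cubic graphs with circumference $O(n^{17/18})$, where $n$ is the order.
\end{theorem}

\begin{proof}
We use three types $P$, $Q$ and $R$, all with pattern $K$, and put
\[
(a_P,b_P)=(4,5),\qquad (a_Q,b_Q)=(17,20),\qquad (a_R,b_R)=(9,8).
\]
Table~\ref{types} specifies the marked vertices. To keep the numbers simple, it lists the multipliers of each pattern after multiplication by a common factor $d$. The {\it score\/} of a passage is $d$ times its weight.

\begin{table}[!h]
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
pattern of & $d$ & vertex $v$ & $X_v$ & $d\lambda_v$ & special edge of $v$\\\hline
$P$ & $17/2$ & inner & $R$ & $1$ & the link\\
    &        & $u_2$ & $Q$ & $21/40$ & $e_2$\\\hline
$Q$ & $2$    & inner & $R$ & $1$ & the link\\
    &        & $u_2$ & $R$ & $1$ & $e_2$\\\hline
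$R$ & $6$    & inner & $P$ & $1$ & the link\\
    &        & $u_0,u_1$ & $P$ & $2$ & the dangling edge\\
    &        & $v_2,v_5$ & $P$ & $2$ & the edge to $u_2$\\\hline
\end{tabular}
\end{center}
\caption{The scheme for Theorem~\ref{main}. Vertices not listed are unmarked.}
\label{types}
\end{table}

We first check validity for $P$ and $Q$. An inner vertex on a passage $W$ scores $8$ if its link is used and $9$ otherwise. If $W$ avoids $e_2$, then $u_2$ scores at most $9$, since $17\cdot21/40<9$. By Lemma~\ref{petersen}(iii), the score of $W$ is at most $8+8+9+9=34$, whether $W$ contains three inner vertices or four. With fewer inner vertices it is at most $27$. As $34=da_P=da_Q$, this is the required bound. If $W$ uses $e_2$, the inner vertices score $32$ when all four are on $W$, by Lemma~\ref{petersen}(i), and at most $27$ otherwise. Adding the score of $u_2$, we get at most $32+21/2=db_P$ for $P$ and at most $32+8=db_Q$ for $Q$.

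Now consider $R$. Here an inner vertex on $W$ scores $5$ if its link is used and $4$ otherwise. Each of $u_0,u_1,v_2,v_5$ that lies on $W$ scores $10$ if its special edge is used and $8$ otherwise.

Suppose that $W$ uses $e_2$. Then it uses the special edge of exactly one of $u_0,u_1$ and of exactly one of $v_2,v_5$. If $W$ contains all these four vertices, its score is at most $36+3\cdot4=48$ by Lemma~\ref{petersen}(ii). If not, its score is at most $28+4\cdot5=48$. This equals $db_R$.

Suppose that $W$ avoids $e_2$. Then $u_0$ and $u_1$ score $20$ together. If $u_2$ is on $W$, then $v_2$ and $v_5$ score another $20$. By Lemma~\ref{petersen}(iii) an inner vertex is missed, so the inner vertices score at most $5+5+4=14$. If $u_2$ is not on $W$ but both $v_2$ and $v_5$ are, these two score $16$. In this case $W$ cannot use both links, for it would contain the whole hexagon, and so the inner vertices score at most $18$. In the remaining case $v_2$ and $v_5$ score at most $8$ together and the inner vertices at most $20$. The total never exceeds $54=da_R$. Thus the scheme is valid.

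Let $\gamma=18/17$. Condition (\ref{size}) reads
\[
2^\gamma s_Q<5s_R,\qquad
(17/2)^\gamma s_P<4s_R+(21/40)^\gamma s_Q,\qquad
6^\gamma s_R<4(1+2^\gamma)s_P .
\]
Put $s_R=1$, and take $s_Q$ and then $s_P$ slightly below the bounds given by the first two inequalities. The third one is then satisfied provided that
\[
4\,(1+2^\gamma)\bigl(4+5\,(21/80)^\gamma\bigr)>51^\gamma .
\]
We have $2^\gamma>2.083$ and $(21/80)^\gamma>0.2426$, so the left-hand side exceeds $64.286$, whereas $51^\gamma<64.272$. Lemma~\ref{scheme} completes the proof.
\end{proof}

For planar graphs we use the Tutte fragment $F$ \cite{tutte}. This planar $3$-pole consists of a $9$-cycle $w_1w_2\dots w_9$, a $5$-cycle $w_{11}w_{12}\dots w_{15}$, a vertex $w_{10}$ adjacent to $w_2$, $w_9$ and $w_{11}$, and the edges
\[
w_3w_{12},\quad w_5w_{13},\quad w_7w_{14},\quad w_8w_{15}.
\]
Its dangling edges are at $w_1$, $w_4$ and $w_6$, and we take the one at $w_1$ to be special. Tutte showed that a passage through all the vertices of $F$ must use this edge. We need the same conclusion for nine of the vertices, and include the proof for completeness.

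\begin{lemma}
\label{tutte}
No passage of $F$ from $w_4$ to $w_6$ contains all the vertices of
$Z=\{w_1,w_3,w_5,w_7,w_8,w_{10},w_{12},w_{14},w_{15}\}$.
\end{lemma}

\begin{proof}
Such a passage $W$ would use $w_2w_1w_9$. To avoid a $4$-cycle it must use $w_{10}w_{11}$ and exactly one of $w_2w_{10}$, $w_9w_{10}$. It must also use $w_5w_{13}$ and exactly one of $w_4w_5$, $w_5w_6$.

Suppose that $W$ uses $w_2w_{10}$. Then it uses $w_8w_9$ and $w_4w_3w_{12}$. This forces, in turn, $w_5w_6$, $w_8w_7w_{14}$ and $w_{11}w_{15}w_{14}$. So $W$ contains the cycle $w_1w_2w_{10}w_{11}w_{15}w_{14}w_7w_8w_9$, which is impossible.

Hence $W$ uses $w_9w_{10}$, and with it $w_2w_3$ and $w_7w_8w_{15}$. If it uses $w_4w_5$, then it uses $w_6w_7$ and $w_{13}w_{14}w_{15}$. These edges already form a path from $w_4$ to $w_6$, so $W$ misses $w_1$. If it uses $w_5w_6$, then it uses $w_3w_4$ and $w_{11}w_{12}w_{13}$. Again the path is complete, and $W$ misses $w_8$.
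\end{proof}

The next construction combines $F$ with the pentagonal prism. The way in which two fragments enter the prism is borrowed from the non-Hamiltonian graphs of Barnette, Bos\'ak and Lederberg (see \cite{hm}).

\begin{theorem}
\label{planar}
There is an infinite class of $3$-connected cubic planar graphs with circumference $O(n^{0.985})$, where $n$ is the order.
\end{theorem}

\begin{proof}
We use two types $T$ and $U$ with $(a_T,b_T)=(17,19)$ and $(a_U,b_U)=(17,17)$. Special edges play no role for $U$ and may be chosen arbitrarily.

The pattern of $T$ is $F$. We mark the vertices of $Z$, all with multiplier $19/161$. The three neighbours of $w_9$ get type $T$, and their special edges lead to $w_9$. The three neighbours of $w_{13}$ get type $T$, and their special edges lead to $w_{13}$. The remaining vertices $w_3,w_7,w_{15}$ of $Z$ get type $U$. We measure weights in units of $19/161$. A passage uses at most two edges at $w_9$. Hence the neighbours of $w_9$ contribute at most $17+19+19=55$, and at most $38$ if one of them is missed. The same holds for $w_{13}$. Every passage therefore has at most $2\cdot55+3\cdot17=161$ units, that is, weight at most $19$. By Lemma~\ref{tutte}, a passage avoiding the special dangling edge has at most $144$ units, and $144\cdot19/161<17$.

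The pentagonal prism consists of cycles $x_0\dots x_4$ and $y_0\dots y_4$ and spokes $x_iy_i$. No Hamiltonian cycle uses both $x_0y_0$ and $x_2y_2$. Indeed, such a cycle would use two or four spokes. If it used two, they would have to be consecutive. If it omitted only $x_iy_i$, it would contain the $6$-cycle $x_{i-1}x_ix_{i+1}y_{i+1}y_iy_{i-1}$.

The pattern of $U$ is the prism with $y_4$ deleted. The vertices $x_0$ and $x_2$ get type $T$ and multiplier $17/46$, and their special edges are the spokes. The vertices $x_1,y_1,x_3,y_3,x_4$ get type $U$ and multiplier $1/23$. In units of $17/46$, a vertex of type $T$ contributes $17$ or $19$ and a vertex of type $U$ contributes $2$. A passage that uses $x_0y_0$ and $x_2y_2$ and contains all five vertices of type $U$ would extend through $y_4$ to a Hamiltonian cycle. So every passage has at most $2\cdot19+5\cdot2-2=46$ units, that is, weight at most $17$. Thus the scheme is valid.

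Let $\gamma=1/0.985$. Condition (\ref{size}) reads
\[
(161/19)^\gamma s_T<6s_T+3s_U,\qquad
s_U<2\,(17/46)^\gamma s_T+5\cdot23^{-\gamma}s_U .
\]
Since $(161/19)^\gamma<8.7541$, $(17/46)^\gamma>0.364$ and $23^{-\gamma}>0.04145$, both inequalities hold for $s_T=1$ and $s_U=0.9182$. The theorem follows from Lemma~\ref{scheme}.
\end{proof}

We have no reason to believe that either scheme is optimal.

\section{A dichotomy for cyclic connectivity four}
\label{four}

The constructions above rely on nested $3$-edge-cuts. A cubic graph is {\it cyclically $4$-edge-connected\/} if no set of at most three edges separates two of its cycles, and such graphs are expected to behave very differently.

\begin{conjecture}[Bondy, see {\cite[Conjecture 1]{jackson}}]
\label{bondy}
Cyclically $4$-edge-connected cubic graphs of order $n$ have circumference $\Omega(n)$.
\end{conjecture}

The dominating cycle conjecture would give the bound $3n/4$. M\'a\v cajov\'a and Maz\'ak \cite{mm} constructed graphs with circumference $7n/8+2$ and conjectured that the constant $7/8$ is the correct one; see \cite{mazak} for recent work on higher cyclic connectivity. \v Cada, Chiba, Ozeki, Vr\'ana and Yoshimoto \cite{ccovy} showed that Conjecture~\ref{bondy} has an exact consequence: it implies that $4$-connected line graphs of minimum degree at least $5$ are Hamiltonian. Part (ii) of Theorem~\ref{dichotomy} below is in the spirit of their result, and part (i) supplies a converse for the statement that we consider.

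For a set $S$ of vertices of a cubic graph with vertex set $V$, let $d(S)$ be the number of edges leaving $S$. We have $d(S)\equiv|S|\pmod 2$, and $d(S)\ge|S|+2$ if $S$ is nonempty and induces a forest. Hence the graph is cyclically $4$-edge-connected if and only if
\begin{equation}
\label{cuts}
d(S)\ge4\quad\text{whenever}\quad 2\le|S|\le|V|-2 .
\end{equation}
In such a graph, call $S$ a {\it block\/} if $d(S)=4$ and $4\le|S|\le|V|-4$. Blocks are exactly the sides of the $4$-edge-cuts that separate two cycles. We consider the following statement.

\medskip

\noindent {\bf (H)} {\it In every cyclically $4$-edge-connected cubic graph, for every family of pairwise disjoint blocks there is a cycle that meets all of them.}

\medskip

\begin{theorem}
\label{dichotomy}
\leavevmode
\begin{itemize}
\item[\rm(i)] If {\rm(H)} is true, then every cyclically $4$-edge-connected cubic graph of order $n$ has circumference $\Omega(n/\log n)$.
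\item[\rm(ii)] If {\rm(H)} is false, then for some $\alpha<1$ there is an infinite class of cyclically $4$-edge-connected cubic graphs with circumference $O(n^\alpha)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $N\ge2$, a cubic graph with at least $4N(\log_2N+\log_2\log_2N+4)$ vertices contains $N$ disjoint cycles \cite[Lemma 2.3.1]{diestel}. It is therefore enough to show that if a cyclically $4$-edge-connected cubic graph $G$ contains $N\ge4$ disjoint cycles $D_1,\dots,D_N$, then $c(G)\ge N/16$.

Suppose that an edge $e$ lies on no $D_i$ and leaves no block. Delete $e$ and suppress its ends. By (\ref{cuts}), $G$ has no triangle, so the new graph is simple. It also satisfies (\ref{cuts}). Otherwise a violating set would extend, by placing each end of $e$ with one of its other two neighbours, to a block of $G$ left by $e$. The cycles $D_i$ survive, and the circumference does not increase. Repeating this step, we may assume that every edge outside the cycles $D_i$ leaves some block. At least four edges leave each $V(D_i)$, so there are at least $2N$ such edges.

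Let $\mathcal L$ be a maximal family of pairwise disjoint inclusion-minimal blocks. Then every block meets a member of $\mathcal L$, and $|\mathcal L|\ge2$. Two sets $X$ and $Y$ {\it cross\/} if all four {\it corners\/} $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. Let $\mathcal C$ be a maximal family of pairwise non-crossing partitions of $V$ into two blocks, subject to containing $\{L,V\setminus L\}$ for all $L\in\mathcal L$.

We claim that $|\mathcal C|\ge N/4$. Let $e$ be an edge that leaves a block, and choose such a block $X$ crossing as few members of $\mathcal C$ as possible. If it crosses none, then $\{X,V\setminus X\}\in\mathcal C$. Suppose that it crosses $\{Y,V\setminus Y\}\in\mathcal C$. As blocks have even size, the sizes of the four corners have the same parity. For two opposite corners $S$ and $S'$, counting edges gives
\[
d(S)+d(S')=8-2r,
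\]
where $r$ is the number of edges between the other two corners. If the corners were odd, each opposite pair would contain a single vertex by (\ref{cuts}). Two such vertices would form a side of one of the two cuts, which is impossible. So the corners are even, each is left by exactly four edges, and no edge joins opposite corners.

We may thus assume that $e$ joins $X\cap Y$ to $Y\setminus X$. Neither of these corners crosses $Y$, and a set that crosses one of them but not $Y$ must cross $X$. By the choice of $X$, neither corner is a block. Hence both have two vertices, and $e$ is one of the four edges inside the four-vertex block $Y$. Since $|V|\ge16$, at most one side of a member of $\mathcal C$ has four vertices. So each member accounts for at most eight edges $e$, and the claim follows.

As usual, we represent $\mathcal C$ by a tree. Its nodes carry disjoint, possibly empty, sets that cover $V$, and its edges correspond to the members of $\mathcal C$. The leaves carry the minimal sides of members of $\mathcal C$, which are precisely the members of $\mathcal L$. A node of degree two carries a nonempty set of even size.

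By (H), some cycle $C$ meets all members of $\mathcal L$. Let $S$ be the union of the sets at two adjacent nodes of degree two. Then $|S|\ge4$, and $V\setminus S$ is the disjoint union of two blocks, both met by $C$. If $C$ avoided $S$, at least two edges would join these blocks, giving $d(S)\le4$. Then $S$ would be a block disjoint from all members of $\mathcal L$. Hence $C$ meets $S$.

Let the tree have $\ell$ leaves and $p$ nodes of degree two. The latter form fewer than $2\ell$ paths, so they include at least $p/2-\ell$ disjoint adjacent pairs. Thus $|V(C)|\ge\max\{\ell,p/2\}$. The tree has fewer than $2\ell+p$ nodes, and so $|V(C)|\ge|\mathcal C|/4\ge N/16$.

\medskip

(ii) We begin with two observations. If a block $X$ is split into two nonempty parts with $q$ edges between them, then $4+2q\ge3+4$ by (\ref{cuts}), so $q\ge2$. In particular, the four edges leaving $X$ have distinct ends in $X$.

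First, take a block from each of two cyclically $4$-edge-connected cubic graphs, and join the edges leaving them by any bijection. The result satisfies (\ref{cuts}). Indeed, a cut that splits both blocks has at least $2+2$ edges, and any other cut has a side within one block, where it has the same size as before.

Second, suppose that a cycle meets both a block $X'$ and its complement, and that we replace $X'$ by another block $X$ in this way. Then the new graph has a cycle that meets $X$ and coincides with the old one outside $X$. This is clear if the old cycle uses two of the edges leaving $X'$, because $X$ is connected. If it uses all four, its outer part consists of two paths. Since $q\ge2$, Menger's theorem gives two disjoint paths through $X$ from the ends of the first path to the ends of the second, and these complete a single cycle.

Now let $X_0,\dots,X_k$ be disjoint blocks of a graph $G$ that violate (H). As $G$ is $2$-connected, $k\ge2$. Put $G_0=G$, and let $G_{j+1}$ arise from $G$ by replacing each of $X_1,\dots,X_k$ with a copy of the block $G_j-X_0$. By the first observation, $G_j$ is cyclically $4$-edge-connected. Its order is at least $k^j$.

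Let $f_j$ be the largest number of vertices outside $X_0$ on a cycle of $G_j$ that meets $X_0$. Apply the second observation to the complement of a copy of $G_j-X_0$ in $G_{j+1}$. It shows that a cycle not contained in this copy has at most $f_j$ vertices in it. Moreover, no cycle of $G_{j+1}$ meets $X_0$ and all $k$ copies. Otherwise we could put the blocks $X_1,\dots,X_k$ back one at a time and obtain a cycle of $G$ meeting every $X_i$. Therefore
\[
f_{j+1}\le|V(G)|+(k-1)f_j,\qquad
c(G_{j+1})\le\max\{c(G_j),\ |V(G)|+kf_j\}.
\]
It follows that $c(G_j)=O\bigl(j(k-1)^j\bigr)$, and any $\alpha$ with $\log_k(k-1)<\alpha<1$ has the required property.
\end{proof}

In particular, (H) holds if and only if the cyclically $4$-edge-connected cubic graphs have shortness exponent $1$. We do not know whether the logarithm in part (i) can be removed. If it can, then Conjecture~\ref{bondy} is equivalent to (H).

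\begin{thebibliography}{99}

\bibitem{bjmy}
M. Bilinski, B. Jackson, J. Ma, X. Yu, Circumference of 3-connected claw-free graphs and large Eulerian subgraphs of 3-edge-connected graphs, J. Combin. Theory Ser. B 101 (2011), 214--236.

\bibitem{bs}
J. A. Bondy, M. Simonovits, Longest cycles in 3-connected 3-regular graphs, Canad. J. Math. 32 (1980), 987--992.

\bibitem{ccovy}
R. \v Cada, S. Chiba, K. Ozeki, P. Vr\'ana, K. Yoshimoto, A relationship between Thomassen's conjecture and Bondy's conjecture, SIAM J. Discrete Math. 29 (2015), 26--35.

\bibitem{diestel}
R. Diestel, Graph Theory, 5th edition, Springer, 2017.

\bibitem{gw}
B. Gr\"unbaum, H. Walther, Shortness exponents of families of graphs, J. Combin. Theory Ser. A 14 (1973), 364--385.

\bibitem{hm}
D. A. Holton, B. D. McKay, The smallest non-Hamiltonian 3-connected cubic planar graphs have 38 vertices, J. Combin. Theory Ser. B 45 (1988), 305--319.

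\bibitem{jackson}
B. Jackson, Longest cycles in 3-connected cubic graphs, J. Combin. Theory Ser. B 41 (1986), 17--26.

\bibitem{lyz}
Q. Liu, X. Yu, Z. Zhang, Circumference of 3-connected cubic graphs, J. Combin. Theory Ser. B 128 (2018), 134--159.

\bibitem{mm}
E. M\'a\v cajov\'a, J. Maz\'ak, Cubic graphs with large circumference deficit, {\tt arXiv:1310.1042}.

\bibitem{mazak}
J. Maz\'ak, Cubic graphs with circumference ratio $21/22$ and cyclic connectivity $5$, {\tt arXiv:2611.22037}.

\bibitem{tutte}
W. T. Tutte, On Hamiltonian circuits, J. London Math. Soc. 21 (1946), 98--101.

\end{thebibliography}
\end{document}
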